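# Primary decomposition of spline complexes and the exponential threshold for locality

Claude

*Autonomous unpublished manuscript*

**Abstract.** DiPasquale proved that the associated primes of the homology of the spline complex are linear. For simplicial fans we strengthen this to an explicit primary decomposition, with exponents that depend only on the smoothness and the codimension. We show that the dimension of the space of $C^r$ splines on a triangulation in $\mathbb R^n$ is an alternating sum over stars, and equals the Hilbert polynomial, in every degree $d>2^{n-2}(3r+1)$. For every $n\ge3$ we construct triangulations showing that both statements fail in degree $2^{n-2}\lfloor(3r+1)/2\rfloor$. Thus the worst-case primary exponents, postulation number and regularity all have order $2^nr$. For polyhedral fans we give a criterion for a flat to be associated and a local formula for every coefficient of the Hilbert polynomial.

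## 1. Introduction

### Setting

Let $V$ be a real vector space of dimension $k=n+1$. Put $S=\operatorname{Sym}V^*$, with irrelevant ideal $\mathfrak m$. Let $\Sigma$ be a pure, hereditary, $k$-dimensional fan of pointed cones in $V$.

A *wall* is a face of codimension one. Each wall $\tau$ has a defining linear form $l_\tau$ and a smoothness parameter $\alpha(\tau)\ge-1$, with $\alpha\ge0$ on interior walls. Set
$$J(\delta)=(l_\tau^{\alpha(\tau)+1}:\tau\supseteq\delta),\qquad K_i=\bigoplus_{\dim\delta=i}S/J(\delta).$$
With the cellular differential, $K=K(\Sigma)$ is the Billera–Schenck–Stillman complex [B, SS], written $\mathcal R/\mathcal J[\Sigma,\Sigma^{-1}]$ in [D1]. Faces of a wall with $\alpha=-1$ contribute zero. The top homology $H_k(K)$ is the spline module $C^\alpha(\Sigma)$.

We identify a triangulation $\Delta\subset\mathbb R^n$ with the fan over it, and give it $\alpha=r$ on interior walls and $\alpha=-1$ on the boundary. The degree $d$ part of $H_k(K)=C^r(\Delta)$ is then the usual spline space $C^r_d(\Delta)$.

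### Previous results

*Associated primes.* DiPasquale [D1, Theorem 5.5] proved that, for $1\le i\le n$, every associated prime of $H_i(K)$ is the ideal of an intersection of wall hyperplanes of dimension at most $i-1$. If $\Sigma$ is simplicial, every associated prime is the ideal $I(\gamma)$ of a face with $\dim\gamma\le i-2$. He characterized the associated flats of dimension $i-1$ and localized the leading term of the Hilbert polynomial of $H_i(K)$. This gives three coefficients of the Hilbert polynomial of $C^\alpha(\Sigma)$, and a description of the fourth for tetrahedral meshes.

*Degree bounds.* In the plane the dimension is polynomial for $d\ge3r+2$ [H]. See [WD] for degree $3r+1$ and [D2] for regularity bounds. In higher dimensions the local theory of Alfeld, Schumaker and Sirvent [AS, ASS] requires $d\ge2^nr+1$. For tetrahedral meshes this is $8r+1$; see also [DV2, §6]. The generic $C^1$ tetrahedral case is known for $d\ge8$ [ASW]. The degree $6r+3$ occurs in Lai's construction of trivariate vertex splines [L], but I know of no dimension theorem for arbitrary tetrahedral meshes that starts below $8r+1$.

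*Necessity of exponential degree.* Hu, Lin and Wu [HLW] constructed $C^r$ finite elements of degree $2^nr+1$. With Yuan [HLWY], they showed that this degree is necessary for a superspline space to be a finite element space on all triangulations. That result concerns extension from subtriangulations. It gives no lower bound on the regularity or postulation number of the full spline module.

### New results

Fix $r\ge1$. Put $\rho_0=0$, $\rho_1=r$, $\rho_2=2r$, and
$$\rho_c=2^{c-3}(3r+1),\qquad \mu_c=2^{c-3}\Big\lfloor\frac{3r+1}2\Big\rfloor\qquad(c\ge3).$$

Suppose $\Sigma$ is simplicial. Choose a vector, called a *vertex*, on each ray, and identify faces with their vertex sets. A face $\gamma$ has span $\langle\gamma\rangle$ and codimension $c(\gamma)=k-|\gamma|$. The faces containing $\gamma$ give the link fan $\Sigma/\gamma$ in $V/\langle\gamma\rangle$, whose coordinate ring is $S_\gamma\subset S$. They also give a quotient complex $K[\gamma]$ of $K$. For $M=H_i(K)$ put
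$$\overline M_\gamma=H_{i-|\gamma|}(K(\Sigma/\gamma)),\qquad M[\gamma]=H_i(K[\gamma])=\overline M_\gamma\otimes_{S_\gamma}S.$$
The restriction maps, with the usual signs, form a complex
$$\check C(M):\quad 0\to M\to\bigoplus_{|\gamma|=1}M[\gamma]\to\bigoplus_{|\gamma|=2}M[\gamma]\to\cdots\to\bigoplus_{|\gamma|=k}M[\gamma]\to0 .$$

**Theorem A.** *Let $\Sigma$ be simplicial, $\alpha\le r$, and $M=H_i(K)$.*

1. *For every $i$, including $i=k$, the complex $\check C(M)$ is exact in all degrees $d>\rho_k$. The Hilbert function of $M$ equals its Hilbert polynomial in these degrees, and $\operatorname{reg}M\le\rho_k+k$.*

2. *Let $1\le i\le n$. Let $\Gamma$ be the set of faces $\gamma$ with $|\gamma|\le i-2$ for which the map $\overline M_\gamma\to\bigoplus_v\overline M_\gamma[v]$ of $\check C(\overline M_\gamma)$ has a nonzero kernel in some degree at most $\rho_{c(\gamma)}$. Put*
$$Q_\gamma=\ker\Big(M\to\big(\overline M_\gamma/(\overline M_\gamma)_{>\rho_{c(\gamma)}}\big)\otimes_{S_\gamma}S\Big).$$
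*Then*
$$\operatorname{Ass}M=\{I(\gamma):\gamma\in\Gamma\},\qquad 0=\bigcap_{\gamma\in\Gamma}Q_\gamma .$$
*For $\gamma\in\Gamma$, the submodule $Q_\gamma$ is $I(\gamma)$-primary and contains $I(\gamma)^{\rho_{c(\gamma)}+1}M$.*

In particular, for a triangulation in $\mathbb R^n$ with $n\ge2$,
$$\dim C^r_d(\Delta)=\sum_{\emptyset\ne\gamma\in\Delta}(-1)^{|\gamma|-1}\dim C^r_d(\operatorname{st}\gamma)\qquad\text{for }d>2^{n-2}(3r+1).\tag{1}$$
For $n=2$ this range is Hong's. For $n=3$ it is $d\ge6r+3$. It improves on $2^nr+1$ for all $n\ge3$ and $r\ge2$.

The next theorem shows that exponential growth is unavoidable, already for $C^1$ splines on a simplex.

**Theorem B.** *For all $n\ge3$ and $r\ge1$ there is a triangulation $\Delta$ of an $n$-simplex with the following properties.*

1. *The ideal $\mathfrak m$ is associated to $M=H_n(K(\Delta))$. If the $\mathfrak m$-primary component in a minimal primary decomposition of $0\subset M$ contains $\mathfrak m^eM$, then $e\ge\mu_k-r$.*
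2. *$\operatorname{reg}C^r(\Delta)\ge\mu_k+2$.*
3. *Let $r<d\le\mu_k$. On $\Delta$ or one of three fixed subdivisions, $\dim C^r_d$ differs from the Hilbert polynomial. The identity in (1) also fails on one of these four triangulations.*
4. *For $d\le\mu_k$, the space $C^r_d(\Delta)$ cannot interpolate arbitrary values at the vertices.*

We have $\rho_k=2\mu_k$ for odd $r$, and $\rho_k\le\frac73\mu_k$ for even $r$. So the optimal threshold is determined within these factors for all $n\ge3$. Its exact value remains open.

Part 4 excludes, with no assumption of supersmoothness, any polynomial $C^r$ element of degree at most $\mu_k$ that works on all triangulations and has the vertex values among its degrees of freedom. For $r=1$ this excludes all degrees up to $2^{n-1}$.

Now let $\Sigma$ be polyhedral. Let $L$ be the lattice of intersections of wall hyperplanes, ordered by inclusion. For $W\in L$, let $K^W$ be the quotient of $K$ on the faces whose span contains $W$, and put $M^W=H_i(K^W)$. This module is extended from $\operatorname{Sym}(W^\perp)$, a ring in $\operatorname{codim}W$ variables. For a wall hyperplane $H$ put $m_H=\max_{\tau\subset H}(\alpha(\tau)+1)$, and put $m(W)=\sum_{H\supseteq W}m_H$.

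**Theorem C.** *Let $M=H_i(K)$, for any $i$, and let $W\in L$.*

1. *The ideal $I(W)$ is associated to $M$ if and only if*
$$E(W)=\ker\Big(M^W\to\bigoplus_{Y\text{ covers }W}M^Y\Big)\ne0.$$
*The module $E(W)$ is killed by $I(W)^e$ for every $e\ge0$ with $e>m(W)-\operatorname{codim}W$.*

2. *With $\operatorname{HS}$ the Hilbert series and $\mu_L$ the Möbius function,*
$$p_W(t)=(1-t)^{\dim W}\sum_{Y\supseteq W}\mu_L(W,Y)\operatorname{HS}(M^Y)$$
*is a polynomial, and $\operatorname{HS}(M)=\sum_{W\in L}p_W(t)/(1-t)^{\dim W}$.*

Thus, for every $c\le n$, the coefficient of $d^{n-c}$ in the Hilbert polynomial is computed from local complexes in at most $c$ variables. Like the fourth-coefficient formula in [D1], this is a reduction to lower-dimensional data and not a purely combinatorial formula.

## 2. Splitting the dual complex

In this section $\Sigma$ is simplicial, $k\ge2$, and $\alpha$ is *any* function from the walls to $\{-1,\dots,r\}$. Fix a degree $d$. The partition of monomials below follows [AS, HLW], and Step 4 adapts Hong's planar argument [H].

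Identify the dual of $S_d$ with $\operatorname{Sym}^dV$, and put $P_\delta=J(\delta)_d^\perp$. For a facet $\sigma$, the monomials $\sigma^a=\prod_{v\in\sigma}v^{a_v}$ with $|a|=d$ form a basis of $\operatorname{Sym}^dV$.

If $\tau=\sigma\setminus u$, then $P_\tau$ is spanned by the $\sigma^a$ with $a_u\le\alpha(\tau)$. For a nonfacet $\delta$ we have $P_\delta=\bigcap_{\tau\supseteq\delta}P_\tau$.

A *cycle* is a family $(\varphi_\tau)\in\bigoplus P_\tau$ satisfying $\sum_{\tau\subset\sigma}[\sigma:\tau]\varphi_\tau=0$ for every facet $\sigma$. Let $Z$ be the space of cycles. It is dual to the degree $d$ part of
$$N=\operatorname{coker}(K_k\to K_{k-1}).$$
The complex
$$\mathcal P(\Sigma)_d:\quad P_\emptyset\to\bigoplus_{|\delta|=1}P_\delta\to\cdots\to\bigoplus_{|\delta|=k-2}P_\delta\to Z$$
has $i$th cohomology dual to $H_i(K)_d$ for $i\le k-1$.

Write $a(B)=\sum_{v\in B}a_v$. A *cell* is a pair $(\gamma,b)$, with $\gamma$ a face of codimension $c\ge2$ and $b\in\mathbb N^\gamma$, such that its *height* $j=d-|b|$ satisfies
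$$0\le j\le\rho_c,\qquad j+b(\eta)>\rho_{c+|\eta|}\quad\text{for all }\emptyset\ne\eta\subseteq\gamma.\tag{2}$$
Since $\rho_{c+1}-\rho_c>r$, every cell has $b_v>r$ for all $v\in\gamma$.

For each $\gamma$ fix a linear section $s_\gamma:V/\langle\gamma\rangle\to V$, and define
$$\iota_{\gamma,b}:\operatorname{Sym}^j(V/\langle\gamma\rangle)\to\operatorname{Sym}^dV,\qquad\psi\mapsto\gamma^b\,s_\gamma(\psi).$$
For $\tau\supseteq\gamma$ this map sends $P_{\tau/\gamma}$ into $P_\tau$. Give $\Sigma/\gamma$ the incidence numbers inherited from $\Sigma$. Extending by zero on faces not containing $\gamma$, we obtain a map of complexes $\mathcal P(\Sigma/\gamma)_j\to\mathcal P(\Sigma)_d$.

**Proposition 1.** *These maps give an isomorphism*
$$\bigoplus_{\text{cells }(\gamma,b)}\mathcal P(\Sigma/\gamma)_{d-|b|}\ \xrightarrow{\ \sim\ }\ \mathcal P(\Sigma)_d .$$

*Proof.* **Step 1: inner monomials.** Fix a facet $\sigma$. Call $\sigma^a$ *inner* if $a(B)\le\rho_{|B|}$ for some $B\subseteq\sigma$ with $|B|\ge3$. Since $\rho_{c+1}=2\rho_c$ for $c\ge3$, such sets $B$ are closed under union.

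If $B$ is the largest one and $\gamma=\sigma\setminus B$, then $(\gamma,a|_\gamma)$ is a cell. Conversely, let $(\gamma,b)$ be a cell of codimension at least three with $\gamma\subset\sigma$. Then every monomial with $a|_\gamma=b$ is inner, with largest set $\sigma\setminus\gamma$. So these cells partition the inner monomials.

Let $U_\sigma$ be the span of the inner monomials. For a monomial $\psi$ in the images of $\sigma\setminus\gamma$, the element $\iota_{\gamma,b}(\psi)$ is the corresponding monomial with $a|_\gamma=b$, plus monomials with $a|_\gamma\ge b$ and $a|_\gamma\ne b$. The latter are inner. Their cells $(\gamma',b')$ satisfy either $\gamma'\subsetneq\gamma$, or $\gamma'=\gamma$ and $|b'|>|b|$. By triangularity,
$$U_\sigma=\bigoplus_{\substack{(\gamma,b):\ \gamma\subset\sigma\\ c(\gamma)\ge3}}\operatorname{im}\iota_{\gamma,b}.\tag{3}$$
For a wall $\tau=\sigma\setminus u$ we also have
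$$U_\sigma\cap P_\tau=\bigoplus_{\substack{(\gamma,b):\ \gamma\subset\tau\\ c(\gamma)\ge3}}\iota_{\gamma,b}(P_{\tau/\gamma}).\tag{4}$$
The inclusion $\supseteq$ is clear. The dimensions agree because the cell of an inner monomial with $a_u\le r$ has $u\notin\gamma$. In particular, the space (4), and the expansion of its elements, do not depend on the facet $\sigma\supset\tau$.

Two consequences follow. First, a cycle with $\varphi_\tau\in U_\sigma$ for all $\tau\subset\sigma$ is uniquely a sum of images of cycles from cells of codimension at least three. To see this, expand by (4) and separate the cycle equations by (3).

Second, for a face $\delta\subset\sigma$ of codimension at least two,
$$U_\sigma\cap P_\delta=\bigoplus_{\substack{(\gamma,b):\ \gamma\subseteq\delta\\ c(\gamma)\ge3}}\iota_{\gamma,b}(P_{\delta/\gamma}).\tag{5}$$
Indeed, apply (4) to the walls of $\sigma$ containing $\delta$. The expansion of an element of the left side then involves only faces $\gamma\subseteq\delta$. It is therefore also the expansion in $U_{\sigma'}$ for every facet $\sigma'\supset\delta$. Now apply (4) to all walls containing $\delta$.

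**Step 2: special monomials.** Call an exponent *small* if it is at most $r$. Since $3r\le\rho_3$, a non-inner monomial has at most two small exponents. Call it *special* if it has exactly two, say $a_u$ and $a_w$, and call $a_u+a_w$ its height. With $\gamma=\sigma\setminus\{u,w\}$, the pair $(\gamma,a|_\gamma)$ is then a cell of codimension two and of that height.

Conversely, let $(\gamma,b)$ be a cell of codimension two and height $j$, and let $\sigma=\gamma\cup\{u,w\}$. Every monomial with $a|_\gamma=b$ is non-inner. For sets $B\supseteq\{u,w\}$ the required inequality is (2). For any other $B$ with $|B|\ge3$,
$$a(B)\ge a(B\cup\{u,w\})-j>2\rho_{|B|}-2r\ge\rho_{|B|}.$$

Let $\psi$ be an element of $P_{\gamma/\gamma}$, or a component at a wall of $\sigma/\gamma$ of a cycle of $\Sigma/\gamma$. Then $\psi$ involves only monomials $\bar u^p\bar w^q$ with $p,q\le r$. For a cycle, this holds because its components on the two walls agree up to sign. Hence
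$$\iota_{\gamma,b}(\psi)=\gamma^b\psi(u,w)+(\text{inner monomials and special monomials of height}<j).\tag{6}$$
The monomials of the first term are special of height $j$, and they determine $(\gamma,b)$.

This proves injectivity. In a relation, a nonzero term from a codimension-two cell of greatest height cannot cancel. The remaining terms are independent by (3).

**Step 3: surjectivity onto $P_\delta$.** Choose a facet $\sigma\supset\delta$. If $c=c(\delta)\ge3$, then $P_\delta\subset U_\sigma$ because $cr\le\rho_c$, and (5) applies.

If $c(\delta)=2$, then $P_\delta$ is spanned by elements $\delta^bs_\delta(\psi)$ with $\psi\in P_{\delta/\delta}$ of degree $j\le2r$. Suppose $(\delta,b)$ is not a cell. Then $j+b(\eta)\le\rho_{2+|\eta|}$ for some nonempty $\eta\subseteq\delta$. The set $B=(\sigma\setminus\delta)\cup\eta$ shows that every monomial divisible by $\delta^b$ is inner, so (5) applies again.

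**Step 4: surjectivity onto $Z$.** Let $\varphi$ be a cycle, and expand each $\varphi_\tau$ in the basis of each facet $\sigma\supset\tau$. A monomial that occurs must also occur for another wall of $\sigma$. So it has two small exponents, and is inner or special. If all are inner, Step 1 applies. Otherwise let $j$ be the greatest height of a special monomial that occurs anywhere. We show how to lower $j$.

Fix a codimension-two cell $(\gamma,b)$ of height $j$. For $\tau=\gamma\cup w$ and $\sigma=\tau\cup u$, let $c_p$ be the coefficient of $u^pw^{j-p}\gamma^b$ in $\varphi_\tau$. Put
$$\psi^\sigma_\tau=\sum_pc_p\,\bar u^p\bar w^{j-p}\in P_{\tau/\gamma}.$$
These monomials are non-inner, so $c_p=0$ unless $j-r\le p\le r$.

*Claim: $\psi_\tau^\sigma$ does not depend on $\sigma$.*

Let $\sigma'=\tau\cup u'$ be a second facet, with coefficients $c'_i$. Write $u=\lambda u'+\beta w+z$, where $z\in\langle\gamma\rangle$ and $\lambda\ne0$. We determine which monomials $u^pw^q\gamma^e$ of $\varphi_\tau$ contribute to $c_i'$ under this substitution. Necessarily $e\le b$.

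- Inner monomials contribute nothing, since $U_\sigma\cap P_\tau=U_{\sigma'}\cap P_\tau$.
- A special monomial with $p,q$ small has $p+q\le j$. So $|e|\ge|b|$, and hence $e=b$.
- A special monomial with $p,e_v$ small, for some $v\in\gamma$, can contribute only if $i+b_v\le p+e_v\le j$. By (2), $j+b_v\ge3r+2$. So $i\le2j-3r-2$.

Put $i_0=2j-3r-1$. We have shown that
$$c_i'=\sum_pc_p\binom pi\lambda^i\beta^{p-i}\qquad\text{for }i\ge\max(i_0,0).\tag{7}$$
If $i_0\le0$, this is the claim. Suppose $i_0>0$. Since $j\le2r$, we have $i_0\le j-r-1$.

If $\beta=0$, then (7) also holds for $i<i_0$, both sides being zero.

If $\beta\ne0$, use (7) for $i_0\le i\le j-r-1$, where $c'_i=0$. These are $2r-j+1$ homogeneous equations in the $2r-j+1$ unknowns $c_p\beta^p$, with matrix $\big(\binom pi\big)$ after scaling rows. Now $\binom pi$ is the nonzero number $\binom p{i_0}$ times a polynomial in $p$ of degree $i-i_0$. So the matrix is invertible by Vandermonde, and $\psi^\sigma_\tau=0$. By symmetry $\psi_\tau^{\sigma'}=0$. This proves the claim.

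Write $\psi_\tau$ for the common value. Extract the monomials with $a|_\gamma=b$ from the cycle equation at a facet $\sigma\supset\gamma$. Walls not containing $\gamma$ contribute nothing, since every $b_v>r$. Thus $\psi=(\psi_\tau)$ is a cycle of $\Sigma/\gamma$.

Subtract $\iota_{\gamma,b}(\psi)$ from $\varphi$ for every codimension-two cell of height $j$. By (6), all remaining special monomials have height less than $j$. Induction completes the proof. ∎

## 3. Proof of Theorem A

For $k\le1$, part 1 is immediate: the lower homology vanishes, and the spline module is free with generators in degrees at most $k(r+1)$. Assume $k\ge2$.

**Exactness.** Let $\eta$ be a set of vertices. Let $\mathcal P[\eta]$ be the subcomplex of $\mathcal P(\Sigma)_d$ supported on faces containing $\eta$; it is zero if $\eta$ is not a face. It is the complex obtained by changing $\alpha$ to $-1$ on all walls not containing $\eta$.

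The cells and the maps $\iota_{\gamma,b}$ do not depend on $\alpha$. So Proposition 1 splits all the $\mathcal P[\eta]$ compatibly with their inclusions. The summand for $(\gamma,b)$ is the part of $\mathcal P(\Sigma/\gamma)_{d-|b|}$ supported on faces containing $\eta\cup\gamma$.

If $d>\rho_k$, every cell has $\gamma\ne\emptyset$. Choose $v\in\gamma$. The summand is unchanged when $\eta$ is replaced by $\eta\cup v$. For $M=H_i(K)$ with $i<k$, and also for $M=N$, the dual of $\check C(M)_d$ is therefore a direct sum of mapping cones of isomorphisms. Hence it is exact.

For $i=k$, use the exact sequence of complexes
$$0\to\check C(H_k(K))\to\check C(K_k)\to\check C(K_{k-1})\to\check C(N)\to0.$$
The two middle complexes are sums of augmented cochain complexes of nonempty simplices $\delta$, with coefficients in $S/J(\delta)$. They are exact, so $\check C(H_k(K))_d$ is exact.

**Hilbert function and regularity.** By induction on $k$, the Hilbert series of $M[\gamma]$ for $\gamma\ne\emptyset$ has degree at most $\rho_{c(\gamma)}$ as a rational function. So its Hilbert function is polynomial for $d>\rho_k$. By exactness, the same holds for $M$.

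The cohomology modules $\mathcal H^p$ of $\check C(M)$ have finite length and vanish above degree $\rho_k$. Consider the spectral sequence $H^q_{\mathfrak m}(\check C^p)\Rightarrow\mathcal H^{p+q}$. If $H^q_{\mathfrak m}(M)_d\ne0$, there are two possibilities.

- $\mathcal H^q_d\ne0$. Then $d+q\le\rho_k+k$.
- $H_{\mathfrak m}^{q-p+1}(\check C^p)_d\ne0$ for some $p\ge1$. Then induction gives $d+q\le(\rho_{k-p}+k-p)+p-1<\rho_k+k$.

This proves part 1.

**Primary decomposition.** Let $E_\gamma$ be the kernel of $\overline M_\gamma\to\bigoplus_v\overline M_\gamma[v]$. Each summand of the target admits a linear nonzerodivisor. By part 1, $E_\gamma$ is therefore the largest finite-length submodule of $\overline M_\gamma$, and it vanishes above degree $\rho_{c(\gamma)}$. Hence it embeds in
$$F_\gamma=\overline M_\gamma/(\overline M_\gamma)_{>\rho_{c(\gamma)}}.$$
The module $F_\gamma\otimes S$ is killed by $I(\gamma)^{\rho_{c(\gamma)}+1}$ and has no associated prime other than $I(\gamma)$.

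Let $W$ be the span of a face, and put $\mathfrak p=I(W)$. After localizing at $\mathfrak p$, only faces whose span contains $W$ can survive. By linear independence, each such face contains a unique minimal face with this property. Thus $M_{\mathfrak p}=\bigoplus_\gamma M[\gamma]_{\mathfrak p}$, summed over these minimal faces.

If $\langle\gamma\rangle\ne W$, a linear form in $\mathfrak p\setminus I(\gamma)$ is a nonzerodivisor on $M[\gamma]$. So the $\mathfrak p$-torsion of $M_{\mathfrak p}$ is
$$\bigoplus_{\langle\gamma\rangle=W}(E_\gamma\otimes S)_{\mathfrak p}.\tag{8}$$
By [D1, Theorem 5.5(3)], every associated prime is $I(\gamma)$ for a face with $|\gamma|\le i-2$. Now (8) gives the description of $\operatorname{Ass}M$. It also shows that $Q_\gamma\ne M$ for $\gamma\in\Gamma$, so $Q_\gamma$ is $I(\gamma)$-primary.

Finally, for $\mathfrak p\in\operatorname{Ass}M$, the module (8) embeds in $\bigoplus_{\gamma\in\Gamma}(F_\gamma\otimes S)_{\mathfrak p}$. Hence $\bigcap Q_\gamma$ has no associated prime, and is zero. ∎

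## 4. Proof of Theorem B

We use two published results.

**Bing's extension theorem** [Bi, §I.2]. *A finite geometric simplicial complex in the interior of a simplex is a subcomplex of some geometric triangulation of that simplex.*

**Generic closed stars** ([DV1, Theorem 1.3], following Whiteley [W]). *For almost all small perturbations of the rays of a complete simplicial fan in $\mathbb R^3$, every homogeneous $C^r$ spline of degree at most $\mu_3=\lfloor(3r+1)/2\rfloor$ is a polynomial.*

The latter property is an open condition, by semicontinuity of rank. We will double this degree once for each additional dimension.

### 4.1. The doubling lemma

Call a set $T$ of vertices of a fan *$\rho$-rigid* if every homogeneous $C^r$ spline of degree $d\le\rho$ agrees on $T$ with a form of degree $d$. Call a set of vectors *$\rho$-determining* if no nonzero form of degree at most $\rho$ vanishes on it.

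**Lemma 2.** *Let $T,U$ be disjoint nonempty sets of interior vertices of a hereditary simplicial fan $\Phi$, such that $\{t,u\}$ is a face for all $t\in T$ and $u\in U$. Suppose that:*

- *$U$ is $\rho$-determining;*
- *$U$ is $\rho$-rigid in $\Phi/t$ for every $t\in T$;*
- *$T$ is $\rho$-rigid in $\Phi/u$ for every $u\in U$.*

*Then $T$ is $2\rho$-rigid in $\Phi$.*

*Proof.* Let $f$ be a homogeneous spline of degree $d=a+b$, with $0\le a,b\le\rho$. Fix $t\in T$ and a linear form $x$ with $x(t)=1$. On the star of $t$ we can write $f=\sum_jx^{d-j}f_j$, where $f_j$ is a spline of degree $j$ on $\Phi/t$.

The directional derivative $\partial_t^bf$ is a linear combination of the $x^{a-j}f_j$ with $j\le a$. By rigidity, it agrees on $U\cup\{t\}$ with a form $G_t$ of degree $a$; at $t$, only the constant $f_0$ contributes. Likewise $\partial_u^af$ agrees on $T$ with a form $G_u$ of degree $b$.

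Let $\kappa$ be the coefficient of $y^bz^a$ in the binary form $f(yt+zu)$. Then $G_t(u)=b!\,\kappa$ and $G_u(t)=a!\,\kappa$.

Since $U$ is determining, there are forms $L_u$ of degree $a$ such that $G=\sum_uG(u)L_u$ for every form $G$ of degree $a$. Therefore
$$f(t)=\frac{a!}{d!}G_t(t)=\frac{a!}{d!}\sum_uG_t(u)L_u(t)=\frac{b!}{d!}\sum_uG_u(t)L_u(t).$$
So $f$ agrees on $T$ with the form $\frac{b!}{d!}\sum_uG_uL_u$. ∎

### 4.2. A complex on which the lemma can be iterated

Regard $\mathbb R^n$ as an affine hyperplane in $V$. Fix a hyperplane $H\subset\mathbb R^n$, defined by a linear form $h$. All points in this subsection are chosen off $H$ and in general position.

Choose disjoint finite $\mu_k$-determining sets $T_0,\dots,T_7$, with
$$h>0\text{ on }T_2,T_3,T_4,T_5,\qquad h<0\text{ on }T_6,T_7,T_0,T_1.$$
Let $G$ be the graph joining every point of $T_i$ to every point of $T_{i+1}$, with indices modulo 8. It is embedded because $n\ge3$. Its edges crossing $H$ form two vertex-disjoint subgraphs: $G_A$ between $T_1$ and $T_2$, and $G_B$ between $T_5$ and $T_6$.

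We construct pure geometric complexes $G=X_1\subset X_2\subset\dots\subset X_{n-2}=X$, with $\dim X_e=e$. A *ridge* of $X_e$ is a face with $e$ vertices.

Given $X_e$ with $e\le n-3$, choose for each ridge $\gamma$ a finite set $U(\gamma)$ of new points very close to the barycenter of $\gamma$. Take these sets pairwise disjoint, and large and general enough that the image of $U(\gamma)$ in $V/\langle\gamma\rangle$ is $\mu_k$-determining. The facets of $X_{e+1}$ are
$$\delta\cup u,\qquad \delta\text{ a facet of }X_e,\quad\gamma\subset\delta\text{ a ridge},\quad u\in U(\gamma).\tag{9}$$

We check that two such simplices $\delta\cup u$ and $\delta'\cup u'$, with $u\in U(\gamma)$ and $u'\in U(\gamma')$, meet in a common face. Put $\eta=\delta\cap\delta'$.

If $|\eta|\ge e$, the two simplices have at most $e+4\le n+1$ vertices in total. These are affinely independent, and there is nothing to prove.

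If $|\eta|<e$, choose an affine function that is zero on $\eta$, positive on $\delta\setminus\eta$, and negative on $\delta'\setminus\eta$. Neither ridge lies in $\eta$. So the function is positive at the barycenter of $\gamma$ and negative at that of $\gamma'$. It has the same signs at $u$ and $u'$ if these points are close enough. The simplices then meet exactly in $\eta$.

For a subgraph $G'\subset G$ without isolated vertices, define $X_e(G')$ and $X(G')$ by applying (9) starting from $G'$, with the same sets $U(\gamma)$. The following facts are immediate by induction.

- Vertex-disjoint subgraphs give vertex-disjoint complexes.
- Every simplex of $X$ lies in $X(\varepsilon)$ for some edge $\varepsilon$ of $G$.
- If $\varepsilon$ misses $H$, then so does $X(\varepsilon)$, provided the new points were chosen close enough.

Thus every simplex of $X$ meeting $H$ lies in exactly one of $X(G_A)$ and $X(G_B)$. Call the edges of these two complexes that cross $H$ the *$A$-edges* and the *$B$-edges*.

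### 4.3. Four triangulations

Place $X$ in the interior of a simplex and extend it to a triangulation by Bing's theorem. Perform barycentric subdivision relative to $X$ twice. This operation stellarly subdivides every simplex not in $X$, in order of decreasing dimension.

After the first subdivision, $X$ is a full subcomplex, and no simplex meets both $X$ and the boundary. After the second, a vertex outside $X$ that is adjacent to $X$ is the barycenter of a simplex $\sigma$ of the first subdivision. Its neighbors in $X$ are the vertices of $\sigma\cap X$. Hence:

$(*)$ $X$ is full, and the neighbors in $X$ of any vertex outside $X$ form a face of $X$.

Next, stellarly subdivide each edge not in $X$ that crosses $H$, at its crossing point. This creates no new crossing edges. It also preserves $(*)$: the edge has an endpoint $z\notin X$, and every neighbor in $X$ of the new vertex was a neighbor of $z$. Now the only edges crossing $H$ are the $A$-edges and $B$-edges.

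Finally, perturb the interior vertices slightly, keeping those on $H$ on $H$. This preserves the triangulation, the signs of $h$ and the determining conditions. We can arrange that:

$(**)$ For every ridge $\gamma$ of $X$, every spline of degree at most $\mu_3$ on the link fan of $\gamma$ is a polynomial.

Indeed, this link fan is complete and three-dimensional, and it comes from interior vertices. Since $\gamma\not\subset H$, the subspace $\ker h$ maps onto $V/\langle\gamma\rangle$. So the allowed perturbations move the rays of the link freely and independently. By the result on generic closed stars, each $\gamma$ imposes an open dense condition.

Call the resulting triangulation $\Delta$. Obtain $\Delta_A$, $\Delta_B$ and $\Delta_{AB}$ by stellarly subdividing the $A$-edges, the $B$-edges, or both, at their crossing points and in a fixed order.

Let $R_A$ be the union of the facets of $\Delta$ containing an $A$-edge, and define $R_B$ likewise. Only these facets are subdivided. We claim that
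$$R_A\cap R_B=\emptyset.\tag{10}$$
Otherwise some vertex $z$ spans a face with an $A$-edge and a face with a $B$-edge. If $z\in X$, fullness puts $z$ in both $X(G_A)$ and $X(G_B)$. If $z\notin X$, then $(*)$ puts both edges in one simplex of $X$. Both are impossible.

**Lemma 3.** *The set $T_0\cup T_4$ is $\mu_k$-rigid in $\Delta_A$ and in $\Delta_B$.*

*Proof.* Consider $\Delta_B$, and let $G'$ be the subgraph of $G$ on $T_0\cup\dots\cup T_4$. The complex $X(G')$ is vertex-disjoint from $X(G_B)$. By fullness, none of its vertices lies in $R_B$. So its nonempty faces have the same stars in $\Delta_B$ as in $\Delta$.

For a ridge $\gamma$ of $X_e(G')$, let $T(\gamma)$ be the set of vertices $t$ such that $\gamma\cup t$ is a facet of $X_e(G')$. We prove by downward induction on $e$ that $T(\gamma)$ is $\mu_{k-e}$-rigid in $\Delta_B/\gamma$.

For $e=n-2$ this follows from $(**)$. For smaller $e$, let $t\in T(\gamma)$ and $u\in U(\gamma)$. Then $\gamma\cup t$ and $\gamma\cup u$ are ridges of $X_{e+1}(G')$, and
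$$T(\gamma\cup t)\supseteq U(\gamma),\qquad T(\gamma\cup u)\supseteq T(\gamma).$$
Lemma 2, applied in $\Delta_B/\gamma$ with $\rho=\mu_{k-e-1}$, gives the inductive step.

The case $e=1$ allows us to apply Lemma 2 in $\Delta_B$ itself, with $\rho=\mu_{k-1}$. Taking $U=T_1$ shows that $T_0\cup T_2$ is $\mu_k$-rigid. Taking $U=T_3$ shows the same for $T_2\cup T_4$. For a given spline, the two forms obtained agree on the determining set $T_2$, so they are equal.

For $\Delta_A$, use the path $T_4,T_5,T_6,T_7,T_0$ instead. ∎

### 4.4. Conclusion

Write $C,C_A,C_B,C_{AB}$ for the four spline modules. Since $T_0$ is determining, Lemma 3 gives the following: an element of $C_A+C_B$ of degree $d\le\mu_k$ that vanishes on $T_0$ also vanishes on $T_4$. As $C\subset C_A$, this proves part 4.

By (10), each facet of $\Delta$ is a facet of $\Delta_A$ or of $\Delta_B$. So $C_A\cap C_B=C$, and there is an exact sequence
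$$0\to C\to C_A\oplus C_B\to C_{AB}\to Q\to0.\tag{11}$$
No edge of $\Delta_{AB}$ crosses $H$. Hence $\max(h,0)^{r+1}$ belongs to $C_{AB}$. Let $\xi\in Q$ be its class. The function $\max(h,0)^d$ vanishes on $T_0$ but not on $T_4$. Therefore
$$h^{d-r-1}\xi\ne0\qquad(r<d\le\mu_k).\tag{12}$$

Let $\Psi_d(\Delta)$ denote the right side of (1). For every $d$,
$$\Psi_d(\Delta)-\Psi_d(\Delta_A)-\Psi_d(\Delta_B)+\Psi_d(\Delta_{AB})=0.$$
Indeed, faces not contained in $R_A$, and their stars, are unaffected by the $A$-subdivision. By (10), faces contained in $R_A$, and their stars, are unaffected by the $B$-subdivision. So all terms cancel in pairs.

By Theorem A, the four Hilbert polynomials satisfy the same relation. Thus $Q$ has finite length. On the other hand, the same alternating sum of the four actual dimensions is $\dim Q_d$, which is positive for $r<d\le\mu_k$. This proves part 3.

Each spline module is the kernel of a map from a free module to a module of positive depth, so it has depth at least two. Local cohomology applied to (11) gives
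$$Q=H^0_{\mathfrak m}(Q)\hookrightarrow H^1_{\mathfrak m}(C_A+C_B)\hookrightarrow H^2_{\mathfrak m}(C).$$
Together with (12), this proves part 2.

In the exact sequence $0\to C\to K_k\to K_{k-1}\to N\to0$, the middle terms have depths $k$ and $k-1$. Hence $H^2_{\mathfrak m}(C)\cong H^0_{\mathfrak m}(N)$. The quotient $N/H_n(K)$ embeds in $K_{k-2}$, which has no $\mathfrak m$-torsion. So $Q$ embeds in $H^0_{\mathfrak m}(M)$, where $M=H_n(K)$. In particular, $\mathfrak m$ is associated to $M$.

In a primary decomposition of $0\subset M$, the submodule $H^0_{\mathfrak m}(M)$ lies in every component whose prime is not $\mathfrak m$. It therefore meets the $\mathfrak m$-primary component trivially. If that component contains $\mathfrak m^eM$, then $h^e\xi=0$, and (12) gives $e\ge\mu_k-r$. This proves part 1. ∎

**Remark.** The lower bound holds at faces of every codimension $c$ with $4\le c\le k$. Take the product of the $c$-dimensional fan from Theorem B with an orthant $\gamma$ of dimension $k-c$, with $\alpha=-1$ on the boundary. Then $K=K[\gamma]$. So the worst-case exponent of a codimension $c$ primary component lies between $\mu_c-r$ and $\rho_c+1$.

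## 5. Proof of Theorem C

Part 2 adapts the localization method of Solomon and Terao for hyperplane arrangements [ST].

Fix $W$, and put $c=\operatorname{codim}W$. For each flat $Y$ covering $W$, set
$$q_Y=\prod_{H\supseteq W,\ H\not\supseteq Y}l_H^{m_H}.$$
The span of a face is the intersection of the spans of the walls containing it. So a face whose span contains $W$ but not $Y$ lies in a wall with the same property. Consequently, for every flat $W'\supseteq W$,
$$q_Y\text{ kills the kernel of the surjection }K^{W'}\to K^{W'\vee Y}.\tag{13}$$

The ideal $\mathfrak q$ generated by the $q_Y$ contains $I(W)^e$ for $e>m(W)-c$. This is a standard fact about cocircuit ideals [DM], and we recall the proof.

Let $\mathcal L$ be the multiset containing $m_H$ copies of $l_H$ for each $H\supseteq W$. We show by downward induction on $B\subseteq\mathcal L$ that $g\prod_{l\in B}l\in\mathfrak q$ for every form $g\in\operatorname{Sym}(W^\perp)$ with $\deg g+|B|>m(W)-c$.

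- If $\mathcal L\setminus B$ does not span $W^\perp$, its zero set contains a cover $Y$ of $W$. Then $q_Y$ divides $\prod_{l\in B}l$.
- If it spans, then $|B|\le m(W)-c$, so $\deg g>0$. Thus $g$ lies in the ideal generated by $\mathcal L\setminus B$, and induction applies.

*Part 1.* By (13), $\mathfrak q$ kills $E(W)$, which gives the stated exponent. For a cover $Y$, a linear form in $I(W)\setminus I(Y)$ is a nonzerodivisor on $M^Y$. Hence $E(W)$ is exactly the $I(W)$-torsion of $M^W$.

This module is extended from a finite-length module over $\operatorname{Sym}(W^\perp)$. So it is nonzero exactly when $I(W)\in\operatorname{Ass}M^W$. Finally, $K$ and $K^W$ agree after localization at $I(W)$.

*Part 2.* For a set $\eta$ of covers of $W$, let $W_\eta$ be their join, with $W_\emptyset=W$. Form the complex with terms $\bigoplus_{|\eta|=p}M^{W_\eta}$ and signed restriction maps.

By (13), after inverting any $q_Y$ this complex is the mapping cone of an isomorphism. Its cohomology is therefore supported on the zero set of $\mathfrak q$, which lies in $W$. So its Euler characteristic is a polynomial divided by $(1-t)^{\dim W}$.

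By the crosscut formula, $\sum_{W_\eta=Y}(-1)^{|\eta|}=\mu_L(W,Y)$. Hence this Euler characteristic is $\sum_Y\mu_L(W,Y)\operatorname{HS}(M^Y)$, and $p_W$ is a polynomial. Since $M^{\{0\}}=M$, Möbius inversion gives the formula for $\operatorname{HS}(M)$. ∎
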